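\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\im}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\sigma}
\newcommand{\sE}{\mathsf E}
\newcommand{\sQ}{\mathsf Q}
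\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}

\title{Regularity of components with isolated singularities:\\ From the dimension to its square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $k$ be a field and let $I\subset R:=k[X_0,\ldots,X_n]$ be generated by forms of degrees $d_1\geq\cdots\geq d_s\geq1$. Let $J$ be an intersection of isolated primary components of $I$ of codimension $r$, with $1\leq r\leq n$. Put $d_i:=1$ for $i>s$, and
\[
\Zc:=\Proj(R/I),\qquad \Sc:=\Proj(R/J),\qquad m:=\dim\Sc=n-r,
\]
\[
\s:=\sum_{i=1}^{r}(d_i-1),\qquad \s':=\sum_{i=r+1}^{n}(d_i-1).
\]
We consider the following two conditions.
\begin{itemize}
\item[(1)] $\Zc$ is smooth at all but finitely many points of $\Sc$.
\item[(2)] No other irreducible component of $\Zc$ meets $\Sc$.
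\end{itemize}
Under these conditions Chardin proved [C, Theorem 4.4] that
\[
\reg(R/J)\leq (m+1)(\s-1)+1 ,
\]
extending the case $m=0$ due to Chardin and Philippon [CP]. In characteristic zero and for $\Zc=\Sc$, vanishing theorems of Kodaira type give $\reg(R/J)\leq\s$ ([BEL], [CU]; see also [dFE]). In positive characteristic we know of no published bound, under (1) and (2) alone, with a smaller factor than $m+1$. The characteristic-free estimates of [CU] and [F] allow more singularities, but involve the factorial of the dimension.

Chardin cuts $\Sc$ by $m$ elements of the Jacobian ideal, and each cut adds about $\s$ to the bound. We work with the Jacobian matrix instead of its minors. In Section 2 the Frobenius map reduces the problem to a vanishing statement for exterior powers of the kernel of this matrix. Section 3 proves such a statement in every characteristic, and Section 4 proves a much stronger one when the characteristic exceeds $2m+2$, using representations of a general linear Lie superalgebra. We obtain the following (Theorem 5.1).

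\begin{theorem*}
Assume {\rm(1)}, {\rm(2)} and $m\geq1$. In every characteristic,
\begin{itemize}
\item[\rm(i)] $\reg(R/J)\leq\big(\lfloor \frac m2\rfloor+1\big)\s+\lceil \frac m2\rceil(d_{r+1}-1)$,
\item[\rm(ii)] $\reg(R/J)\leq\big(\lfloor \frac{m+1}3\rfloor+1\big)\s+m(d_1-1)$.
\end{itemize}
If the characteristic is zero or greater than $2m+2$, then
\begin{itemize}
\item[\rm(iii)] $\reg(R/J)\leq u\s+v\s'+m(d_1-1)$ for all integers $u>v\geq1$ with $uv\geq m-1$.
\end{itemize}
\end{theorem*}

The bound (i) is at most Chardin's as soon as $\s>d_{r+1}$. In (iii) one may take $v=\lceil\sqrt m\,\rceil$ and $u=v+1$, and the condition on the characteristic involves neither the degrees nor the codimension. For equations of degree $d$, Chardin's bound is about $mr(d-1)$, while (iii) gives (Corollary 5.2)
\[
\reg(R/J)\leq 2\Big(\frac{mr}{\sqrt{\min\{m,r\}}}+n\Big)(d-1).
\]
In terms of $n$ and $d$ alone, the estimate drops from order $n^2d$ to order $n^{3/2}d$.

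One would like a bound $c(\s+\s')$ with an absolute constant $c$. We can neither prove nor disprove this, and we do not know whether (iii) holds in small characteristic. Condition (2) cannot be dropped, as examples of Chardin and D'Cruz show (Remark 5.3).

The square root has the same origin as in Lascoux's resolution of determinantal ideals [L], whose $x$-th linear strand starts in homological degree $x^2$. Section 4 was suggested by the known action of the Lie superalgebra on these strands ([AW], [S], [RW]), although we do not use the results of those papers.

\section{Notations}

Set $\im:=(X_0,\ldots,X_n)$ and $\mathbf P:=\Proj R$. Recall that $\reg(M)=\max\{t+i\mid H^i_\im(M)_t\neq0\}$. We put $e_i:=d_i-1$, and $\Gamma^j$ denotes the $j$-th divided power.

Until the end of Section 4 we work in the following situation, to which the general case is reduced in Section 5.

\begin{quote}
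$(*)$ The field $k$ is algebraically closed of characteristic $p>0$. The ideal $I$ is generated by exactly $n$ forms $f_1,\ldots,f_n$, possibly zero, of degrees $d_1\geq\cdots\geq d_n\geq1$. The homogeneous ideal $J\supseteq I$ is saturated, and the support of $\Sc$ is open in that of $\Zc$. There is a finite closed subset $\Sigma\subset\Sc$ such that $U:=\Sc\setminus\Sigma$ is an open subscheme of $\Zc$, smooth of pure dimension $m=n-r$, where $m,r\geq1$.
\end{quote}

On $U$, the Jacobian matrix of the $f_i$ is a map
\[
\phi:V:=\bigoplus_{i=1}^n\Oc_U(-e_i)\longrightarrow\Oc_U^{n+1}
\]
of constant rank $r$. Its image $G$ is the conormal bundle twisted by $\Oc(1)$. The kernel $E$ and the cokernel $Q$ are vector bundles of ranks $m$ and $m+1$. Set $T:=Q^*$ and $L:=\det Q$. Since $L^{-1}=\det G$ is a quotient of $\bigwedge^rV$,
\begin{equation}\label{det}
\det E=L(-\s-\s'),\qquad\text{and}\quad L,\ L^{-1}(\s)\ \text{are globally generated.}
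\end{equation}

We work in the bounded derived category of coherent sheaves on $U$. Complexes are indexed homologically, and $\mathcal F[h]$ is the sheaf $\mathcal F$ placed in degree $h$. We say that a complex is \emph{built from} a family of complexes if it is an iterated extension of members of the family. Thus a complex is built from its terms, and also from its homology sheaves, each placed in its own degree. The complexes
\[
C:=[V\xrightarrow{\ \phi\ }\Oc^{n+1}],\qquad C':=[\Oc^{n+1}\xrightarrow{\ \phi^*\ }V^*],
\]
in degrees $1$ and $0$, have homology $\Hc_0C=Q$, $\Hc_1C=E$, $\Hc_0C'=E^*$ and $\Hc_1C'=T$.

To disregard the points of $\Sigma$ we use the cohomological functor
\[
H^i_c(P):=\operatorname{Ext}_U^{m-i}(P,\omega_U)^* .
\]
It vanishes on sheaves for $i>m$. For a coherent sheaf $\mathcal F$ on $\Sc$,
\begin{equation}\label{dual}
H^i(\Sc,\mathcal F)\simeq H^i_c(\mathcal F|_U)\qquad\text{for } i\geq2 .
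\end{equation}
Indeed, let $D\mathcal F$ be the Grothendieck dual of $\mathcal F$. The two sides are the duals of $\mathbb H^{-i}(\Sc,D\mathcal F)$ and $\mathbb H^{-i}(U,D\mathcal F)$. By local duality $\mathbb H^j_\Sigma(D\mathcal F)=0$ for $j\neq0$, so these two groups agree for $i\geq2$.

\section{From the Jacobian matrix to local cohomology}

The letter $q$ stands for a power of $p$, and $F$ for the $q$-th power Frobenius map. It is flat on $U$ and on $\mathbf P$. The next notion is a variant of Arapura's Frobenius amplitude [A]. We call a complex $P$ on $U$ \emph{negligible} if for every vector bundle $\mathcal V$ on $U$ there is a $q_0$ such that
\[
H^i_c\big(F^*P\otimes\mathcal V(t)\big)=0\qquad\text{for all } i\geq0,\ q\geq q_0,\ t\geq q .
\]

\begin{lemma}\label{negl}
{\rm(a)} Negligible complexes are stable under extensions, direct summands and $P\mapsto P[1]$.

{\rm(b)} A complex whose homology lies in degrees $>m$ is negligible.

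{\rm(c)} If $N$ is a globally generated line bundle and $h\geq2$, then $N[h]$ is negligible.
\end{lemma}

\begin{proof}
Only (c) needs an argument. Finitely many sections $y=(y_0,\ldots,y_l)$ generate $N$, so $\bigoplus_{a\geq0}\mathcal V\otimes N^a$ is a graded quotient of $\mathcal V[y]$. It therefore extends to a finitely generated graded $\Oc_\Sc[y]$-module $\bigoplus_a\mathcal M_a$. Serre's vanishing theorem over $k[y]$ gives a $t_0$ such that $H^i(\Sc,\mathcal M_a(t))=0$ for all $i>0$, all $t\geq t_0$ and all $a$. Now use \eqref{dual}.
\end{proof}

For $l\geq1$ and $j_1,\ldots,j_l\geq1$, set
\[
W(j_1,\ldots,j_l):=\Big({\textstyle\bigwedge^{j_1}}E\Big)[j_1+1]\otimes\cdots\otimes\Big({\textstyle\bigwedge^{j_l}}E\Big)[j_l+1].
\]
An integer $c$ is \emph{admissible} if all the complexes $W(j_1,\ldots,j_l)\otimes\Oc(c)$ are negligible.

\begin{proposition}\label{frob}
If $c\geq\s'$ is admissible, then $\reg(R/J)\leq\s+c$.
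\end{proposition}

\begin{proof}
Fix $0\leq i\leq m$ and $t\geq\s+c-i$. We must show that $H^{i+1}_\im(R/J)_t=0$. Let $q$ be large and put $\tau:=q(t+n+1)-n-1$.

Frobenius commutes with local cohomology, and $R$ is free over its subring of $q$-th powers with a basis containing $(X_0\cdots X_n)^{q-1}$. Hence it suffices to show that $H^{i+1}_\im(R/J^{[q]})_\tau=0$. With $\Jc$ the ideal sheaf of $\Sc$, this means that
\[
H^i(\Oc_{\mathbf P}(\tau))\longrightarrow H^i\big((\Oc_{\mathbf P}/\Jc^{[q]})(\tau)\big)
\]
is onto.

Let $K$ be the Koszul complex of $f_1^q,\ldots,f_n^q$ on $\mathbf P$. Since $c\geq\s'$, we have $t+n+1>d_1+\cdots+d_{n-i}$, so $H^n(K_{n-i}(\tau))=0$. Thus $H^i(\Oc_{\mathbf P}(\tau))\to\mathbb H^i(K(\tau))$ is onto. In the derived category $K=K'\oplus K''$, with $K'$ supported on $\Sc$ and $K''$ supported on the disjoint closed set $\Zc\setminus\Sc$. The surjection $\Hc_0K'\to\Oc_{\mathbf P}/\Jc^{[q]}$ has a kernel of finite support, so it is onto in cohomology. We are reduced to proving that
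\[
H^{i+j+1}\big((\Hc_jK')(\tau)\big)=0\qquad\text{for } j\geq1,\ i+j+1\leq m .
\]

Write $V_0$, $E_0$, $G_0$ for $V(-1)$, $E(-1)$, $G(-1)$. For a vector bundle $\mathcal F$ let $\bar S(\mathcal F)$ be the quotient of $\Sym\mathcal F$ by the $q$-th powers of the sections of $\mathcal F$. Near $U$, the $j$-th Koszul homology of $f_1,\ldots,f_n$ is $\bigwedge^jE_0$, and $\Hc_jK'$ is its pull-back under the Frobenius map of $\mathbf P$. So the quotients of the (finite) $\Jc$-adic filtration of $\Hc_jK'$ restrict on $U$ to
\[
F^*{\textstyle\bigwedge^j}E_0\otimes\bar S^\nu(G_0),\qquad \nu\leq r(q-1),
\]
or to zero. By \eqref{dual} it is enough to show that $H^i_c(P)=0$ for
\[
P:=F^*{\textstyle\bigwedge^j}E_0\otimes\bar S^\nu(G_0)(\tau)[j+1].
\]

We compute $\operatorname{Tor}^{\Sym V_0}(\Sym G_0,\bar S(V_0))$ in two ways: with the Koszul resolution of $\Sym G_0$ on $E_0$, and with that of $\bar S(V_0)$ on $F^*V_0$. The map $F^*V_0\to\Sym^qG_0$ has kernel $F^*E_0$, and its image is locally spanned by a regular sequence. Hence the complex with terms $\bigwedge^aE_0\otimes\bar S^{\nu-a}(V_0)$ has homology $F^*\bigwedge^bE_0\otimes\bar S^{\nu-bq}(G_0)$ in degree $b$. It follows that $\bar S^\nu(G_0)$ is built from
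\[
{\textstyle\bigwedge^a}E_0\otimes\bar S^{\nu-a}(V_0)[a]\quad(a\geq0)\qquad\text{and}\qquad
F^*{\textstyle\bigwedge^b}E_0\otimes\bar S^{\nu-bq}(G_0)[b+1]\quad(b\geq1).
\]
By induction on $\nu$, the complex $P$ is built from complexes
\begin{equation}\label{pieces}
F^*W(j,j_2,\ldots,j_l)\otimes{\textstyle\bigwedge^a}E_0\otimes\bar S^{\nu'}(V_0)(\tau-qj-q\kappa)[a],
\end{equation}
where $\kappa:=j_2+\cdots+j_l$ and $\nu'\leq q(r-\kappa)$.

The bundle $\bar S^{\nu'}(V_0)$ is a sum of line bundles $\Oc(-\nu'-\sum a_he_h)$ with $0\leq a_h<q$ and $\sum a_h=\nu'\leq qr$, so that $\sum a_he_h\leq q\s$. The twists occurring in $\bar S^{\nu'}(V_0)(\tau-qj-q\kappa)$ are thus at least
\[
\tau-q(j+r+\s)=q(t+m+1-j-\s)-n-1\geq q(c+2)-n-1\geq qc+q .
\]
Only finitely many of the $W(j_1,\ldots,j_l)$ lie in degree $\leq m$, and $c$ is admissible. So for large $q$ the functor $H^i_c$ vanishes on all the complexes \eqref{pieces}.
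\end{proof}

\section{Vanishing in any characteristic}

\begin{proposition}\label{allchar}
The following two integers are admissible:
\[
\Big\lfloor\frac m2\Big\rfloor\s+\Big\lceil\frac m2\Big\rceil e_{r+1},\qquad\qquad\Big\lfloor\frac{m+1}3\Big\rfloor\s+me_1 .
\]
\end{proposition}

\begin{proof}
The exterior power $\bigwedge^vC$ of [ABW] has the term $\Gamma^hV\otimes\bigwedge^{v-h}\Oc^{n+1}$ in degree $h$. Its homology in that degree is $\Gamma^hE\otimes\bigwedge^{v-h}Q$, because $\phi$ is locally the sum of an isomorphism and a zero map, and the positive exterior powers of an isomorphism are exact. The same applies to $C'$. For $i\in\mathbf Z$ put
\[
A_i:={\textstyle\bigwedge^{m+1+i}}C\otimes L^{-1},\qquad B_i:={\textstyle\bigwedge^{m+i}}C'\otimes\det E .
\]
Then $\Hc_hA_i=\Gamma^hE\otimes\bigwedge^{h-i}T$ and $\Hc_hB_i=\Gamma^hT\otimes\bigwedge^{h-i}E$.

The term of degree $h$ of $A_i$ is a sum of bundles $L^{-1}(t)$ with $t\geq-he_1$. That of $B_i$ is a sum of copies of $L\otimes\bigwedge^{r+h-i}V$. As the $e_j$ are non-increasing, it is a sum of bundles $L(t)$ with $t\geq-\s-(h-i)e_{r+1}$, whatever the sign of $h-i$.

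Write $i^+:=\max\{i,0\}$ and $i^-:=\max\{-i,0\}$. The homology of $A_i$ and $B_i$ lies in degrees $\geq i^+$. Let $a_i$ and $b_i$ be their homology sheaves of degree $i^+$, placed in that degree. The formula for the homology shows that
\begin{equation}\label{move}
a_i\ \text{ is built from }\ A_i\ \text{ and the }\ a_{i^++j}\otimes a_{-i^--j}[1]\quad(j\geq1),
\end{equation}
and likewise with $b$ and $B$. Moreover
\begin{equation}\label{switch}
a_1=E[1]=b_{-1}[1],\qquad b_1=T[1]=a_{-1}[1].
\end{equation}

A \emph{word} is an expression $P_1\otimes\cdots\otimes P_l[f]$ in which each factor is some $a_i$ or $A_i$ (type A), or some $b_i$ or $B_i$ (type B). Let $n_A$ and $n_B$ be the numbers of factors of each type, and set
\[
w:=f+\sum_{\text{all factors}}i^+,\qquad g:=f+\sum_{\text{type B}}i .
\]
The homology of a word lies in degrees $\geq w$. So if $w>m$, all twists of the word are negligible.

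Suppose next that $f\geq2$ and that all factors are capital letters. The term of degree $f+h$ of the word is a sum of bundles $L^{n_B-n_A}(t)$ with
\[
t\geq-n_B\s-h_Ae_1-(h_B+f-g)e_{r+1},
\]
for some $h_A,h_B\geq0$ with $h_A+h_B=h$. By \eqref{det} and Lemma \ref{negl}, the word twisted by $\Oc(c)$ is negligible provided that
\begin{equation}\label{cost}
c\geq\max\{n_A,n_B\}\,\s+h_Ae_1+(h_B+f-g)e_{r+1}\qquad\text{whenever } f+h_A+h_B\leq m .
\end{equation}

Now $W(j_1,\ldots,j_l)$ is obtained from the empty word by adjoining, one after the other, factors $b_{-j}[j+1]$ with $j\geq1$. We then apply \eqref{move} to lower-case factors until every word has $w>m$ or only capital letters. The process stops, since each new word has a larger $w$, or the same $w$ and fewer lower-case factors.

Call a \emph{step} either the adjunction of a factor $b_{-j}[j+1]$, or the replacement of one factor by two as in \eqref{move}. A step raises $w$ by $j+1\geq2$, raises $f$ by at least one, and raises each of $g$ and $n_A+n_B$ by exactly one. Turning a factor into a capital letter changes none of these numbers.

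Proceeding in this way, we only meet words with $f\geq2$, $n_A=0$, $g=n_B$ and $w\geq2n_B$. For those with $w\leq m$, the right-hand side of \eqref{cost} is at most $n_B\s+(m-n_B)e_{r+1}$, with $n_B\leq\lfloor m/2\rfloor$. Since $\s\geq e_{r+1}$, the first integer is admissible.

For the second integer, note that a step with $j=1$ creates a factor of index $\pm1$. By \eqref{switch} we may change the type of this factor. This leaves $w$ and $g$ unchanged and lowers $f$ by at most one. We use this freedom so that every step with $j=1$ increases the smaller of $n_A$ and $n_B$, and increases $n_B$ if they are equal. The first step gives $f\geq2$, and no later step lowers $f$. We still have $g\geq0$ and $w\geq2(n_A+n_B)$, and we claim that
\[
w\geq3\max\{n_A,n_B\}-1 .
\]
A step with $j\geq2$ preserves this inequality. A step with $j=1$ raises the maximum only if $n_A=n_B=:N$ beforehand, and then $w\geq4N+2\geq3(N+1)-1$ afterwards. This proves the claim. So for $w\leq m$ the right-hand side of \eqref{cost} is at most $\lfloor(m+1)/3\rfloor\s+me_1$.
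\end{proof}

\section{Vanishing in characteristic greater than $2m+2$}

In this section $p>2m+2$. Let $\sE:=k^m$, $\sQ:=k^{m+1}$, $\sT:=\sQ^*$ and $H:=GL(\sE)\times GL(\sQ)$. The frame bundles of $E$ and $Q$ attach a vector bundle $\widetilde M$ on $U$ to every rational representation $M$ of $H$.

Let $\Lambda$ be the exterior algebra on $\sE\otimes\sT=\Hom(\sQ,\sE)$, generated in degree one. A \emph{module} will mean a finite-dimensional graded $\Lambda$-module $M=\bigoplus_{j\geq0}M_j$ with a compatible rational action of $H$. On a tensor product the generators of $\Lambda$ act by the Leibniz rule, with the usual signs. A representation of $H$ is viewed as a module concentrated in degree $0$, and $M\langle j\rangle$ is $M$ with its degrees raised by $j$. We have the tautological module and its shifted dual,
\[
\sC:=\sQ\oplus\sE\langle1\rangle,\qquad \sC':=\sC^*\langle1\rangle=\sE^*\oplus\sT\langle1\rangle .
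\]

For complexes with homology in degrees $\geq0$, write $P\sim P'$ if their canonical truncations in degrees $\leq m$ are isomorphic. This relation is compatible with tensor products and with $[1]$. By Lemma \ref{negl} it preserves negligibility.

\begin{lemma}\label{phi}
There is an exact functor $\Phi$ from modules to bounded complexes of vector bundles on $U$ such that
\begin{itemize}
\item[\rm(a)] $\Hc_j\Phi(M)=\widetilde{M_j}$ for $0\leq j\leq m$, and the other homology sheaves vanish;
\item[\rm(b)] $\Phi(M\otimes M')\sim\Phi(M)\otimes\Phi(M')$, and in particular $\Phi(M\langle1\rangle)\sim\Phi(M)[1]$;
\item[\rm(c)] $\Phi(\sC)\simeq C$ and $\Phi(\sC')\simeq C'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi:Y\to U$ be the affine bundle of pairs $(s_1,s_2)$, where $s_1$ is a splitting of $V\to G$ and $s_2$ is a splitting of $\Oc^{n+1}\to Q$. The relative de Rham complex $\Ac:=\pi_*\Omega^\bullet_{Y/U}$ is a graded-commutative differential $\Oc_U$-algebra, in which $i$-forms have homological degree $-i$.

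Let $\Ac_w$ be the subcomplex of forms whose polynomial degree along the fibres plus form degree is at most $w$. Then $\Ac_0=\Oc_U$ and $\Ac_w\Ac_{w'}\subset\Ac_{w+w'}$. The quotient $\Ac_w/\Ac_{w-1}$ is the part of weight $w$ of the relative de Rham complex of a vector bundle. Contraction with the Euler field shows that it is exact for $0<w<p$. So $\Oc_U\to\Ac_w$ is a quasi-isomorphism for $w\leq2m$.

The forms $ds_1$ and $ds_2$ take values in $\mathcal Hom(G,E)$ and $\mathcal Hom(Q,G)$. Hence
\[
\theta:=ds_1\circ ds_2=d(s_1\circ ds_2)
\]
is a closed $2$-form in $\Ac_2\otimes E\otimes T$. For a module $M$ it gives maps $\Ac_{2j}\otimes\widetilde{M_j}\to\Ac_{2j+2}\otimes\widetilde{M_{j+1}}$. We have $\theta^2=0$, because $2$-forms commute while the generators of $\Lambda$ anticommute. Let
\[
\Phi(M):=\Big(\bigoplus_{j=0}^m\Ac_{2j}\otimes\widetilde{M_j}[j],\ d+\theta\Big),
\]
where $\theta$ acts as zero on the summand $j=m$. This functor is exact.

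Filter $\Phi(M)$ by the subcomplexes $j\geq j_0$. The quotients are quasi-isomorphic to the $\widetilde{M_j}[j]$, which gives (a). Multiplication of forms defines a filtered map of complexes $\Phi(M)\otimes\Phi(M')\to\Phi(M\otimes M')$. It is a quasi-isomorphism on the quotients of index at most $m$, which gives (b).

A complex with homology in degrees $0$ and $1$ only is determined by its class in $\operatorname{Ext}^2(\Hc_0,\Hc_1)$, and the sign of this class is irrelevant. For the four complexes in (c) this group is $H^2(U,E\otimes T)$. By construction the classes of $\Phi(\sC)$ and $\Phi(\sC')$ are $\pm[\theta]$. The class of $C$, and up to sign that of its shifted dual $C'$, is the image of $\mathrm{id}_Q$ under the connecting maps of
\[
0\to G\to\Oc^{n+1}\to Q\to0\qquad\text{and}\qquad0\to E\to V\to G\to0 .
\]
Compute them with the resolution $\Ac_2$ of $\Oc_U$. The identity lifts to $s_2$, so its first image is $ds_2$. This lifts to $s_1\circ ds_2$, so the second image is $\theta$.
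\end{proof}

Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be the graded Lie superalgebra of endomorphisms of the graded space $\sC$. Here $\g_1=\sE\otimes\sT$ and $\g_0=\operatorname{Lie}H$. A \emph{$\g$-module} is a module with an $H$-equivariant graded action of $\g$ extending the actions of $\g_1$ and $\operatorname{Lie}H$. Examples are $\sC$, $\sC'$, the character $\Ber:=\det\sQ\otimes\det\sE^*$, and the Kac modules
\[
\sK_\alpha:=\Lambda\otimes(\det\sQ)^{\alpha},
\]
induced from $\g_{-1}\oplus\g_0$. By \eqref{det}, $\widetilde{\Ber}=\Oc(\s+\s')$.

The lowest graded piece of a simple $\g$-module is killed by $\g_{-1}$. By the Poincar\'e--Birkhoff--Witt theorem it is a simple $H$-module. It determines the $\g$-module, which is the unique simple quotient of the induced module. For partitions $\lambda$ and $\mu$ with at most $m+1$ and $m$ rows, let $\sL(\lambda,\mu)$ be the simple $\g$-module whose lowest piece lies in degree $0$ and has the same highest weight as $S_\lambda\sQ\otimes S_\mu\sE^*$. We write $\ell(\lambda)$ for the number of rows of $\lambda$, $\lambda'$ for its transpose, and $(a^b)$ for the partition with $b$ rows of length $a$.

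The next lemma is the usual computation with odd reflections (compare [BK]). Fix bases $u_1,\ldots,u_m$ of $\sE$ and $w_1,\ldots,w_{m+1}$ of $\sQ$.

\begin{lemma}\label{odd}
Let $z\neq0$ be a weight vector in the lowest piece of a $\g$-module $M$. Suppose that $z$ has weight $x$ at $u_1$, and is a lowest weight vector for $GL(\sQ)$, of weight $y_1\leq\cdots\leq y_{m+1}$. Let $j_1<\cdots<j_l$ be such that $x+t-1+y_{j_t}$ is prime to $p$ for $1\leq t\leq l$. Then $M$ contains a nonzero vector of weight $x+l$ at $u_1$.

The same holds with $(\sE,\sQ)$ replaced by $(\sT,\sE^*)$.
\end{lemma}

\begin{proof}
Consider the matrix units $\xi_j:w_j\mapsto u_1$, $\eta_i:u_1\mapsto w_i$, $\epsilon_{ij}:w_j\mapsto w_i$ and $\epsilon:u_1\mapsto u_1$. They satisfy
\[
\eta_i\xi_j+\xi_j\eta_i=\epsilon_{ij}+\delta_{ij}\epsilon,
\]
and $\epsilon_{ij}$ commutes with $\xi_h$ for $h\neq i$. Put $z_0:=z$, $j_0:=0$ and $z_t:=\xi_{j_t}z_{t-1}$. By induction on $t$, for $i>j_t$ the vector $z_t$ is killed by $\eta_i$ and by the $\epsilon_{ij}$ with $j<i$. Therefore
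\[
\eta_{j_t}z_t=(x+t-1+y_{j_t})z_{t-1},
\]
and so $z_l\neq0$. The last assertion follows on identifying $\g$ with the endomorphisms of $\sC'$.
\end{proof}

We shall use two standard facts.

(F1) The Weyl module of $GL_b$ with highest weight $y_1\geq\cdots\geq y_b$ is simple if $y_1-y_b+b-1\leq p$ [J, II.5.6]. So if all dominant weights of a representation satisfy this inequality, its composition factors can be read from its character as in characteristic zero.

(F2) Young's seminormal idempotent of a standard tableau is a polynomial in the Jucys--Murphy elements. Its denominators are products of differences between the contents of two boxes addable to a subdiagram ([M]; see also [DLS]). For the shape $\lambda$ it is thus defined over $\mathbf Z_{(p)}$ if $\lambda_1+\ell(\lambda)<p$. It then cuts out a direct summand $S_\lambda\sC$ of the $\g$-module $\sC^{\otimes|\lambda|}$. This summand has the same graded character as in characteristic zero [BR], namely that of
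\[
\bigoplus_{\nu\subseteq\lambda}S_{\lambda/\nu}\sQ\otimes S_{\nu'}\sE\,\langle|\nu|\rangle .
\]
The same holds for $\sC'$, with $(\sT,\sE^*)$ in place of $(\sE,\sQ)$.

Call a pair of partitions $(\lambda,\mu)$ \emph{small} if $\lambda_1+\ell(\mu)\leq m$ and $\mu_1+\ell(\lambda)\leq m+1$. In that case $\lambda_1+\ell(\lambda)$ and $\mu_1+\ell(\mu)$ are at most $2m+1<p$.

\begin{lemma}\label{factors}
{\rm(a)} Let $0\leq\alpha\leq m$. Every composition factor of the $\g$-module $\sK_\alpha$ has the form $\sL(\lambda,\mu)\otimes\Ber^{-x}\langle x(x+\alpha)\rangle$, with $x\geq0$ and $(\lambda,\mu)$ small.

{\rm(b)} Let $(\lambda,\mu)$ be small and $\sD:=S_\lambda\sC\otimes S_\mu\sC'$. Then $\sL(\lambda,\mu)$ occurs exactly once as a composition factor of $\sD$. The other factors have the form $\sL(\tilde\lambda,\tilde\mu)\langle j\rangle$, with $j\geq1$, $(\tilde\lambda,\tilde\mu)$ small and $|\tilde\lambda|=|\lambda|-j$.
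\end{lemma}

\begin{proof}
(a) The weights of $\sK_\alpha$ lie in $[0,m+1]$ at each $u_i$ and in $[\alpha-m,\alpha]$ at each $w_j$, so (F1) applies. By Cauchy's formula, the lowest piece of a composition factor is some $S_\nu\sE\otimes S_{\nu'}\sT\otimes(\det\sQ)^\alpha$, in degree $|\nu|$. It contains a vector as in Lemma \ref{odd} with $x=\nu_1$ and $y_j=\alpha-\nu'_j$.

Suppose that $\nu'_j\neq x+\alpha$ for some $1\leq j\leq x$. Apply the lemma to the sequence $j,x+1,x+2,\ldots,m+1$. The integers to be checked are $x+\alpha-\nu'_j$ and $x+1+\alpha,\ldots,m+1+\alpha$. They are nonzero and at most $2m+1$ in absolute value. We obtain the weight $m+2$ at $u_1$, which is impossible.

Hence $\nu=(x^{x+\alpha})$, and $x+\alpha\leq m$. After tensoring with $\Ber^x$, the lowest piece becomes $S_\lambda\sQ\otimes S_\mu\sE^*$ with
\[
\lambda=\big((x+\alpha)^{m+1-x}\big),\qquad\mu=\big(x^{m-x-\alpha}\big),
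\]
and this pair is small.

(b) By (F2), $\sD$ has the character of
\begin{equation}\label{char}
\bigoplus_{\nu\subseteq\lambda,\ \kappa\subseteq\mu}(S_{\lambda/\nu}\sQ\otimes S_{\kappa'}\sT)\otimes(S_{\mu/\kappa}\sE^*\otimes S_{\nu'}\sE)\,\langle|\nu|+|\kappa|\rangle .
\end{equation}
Its weights lie in $[-\mu_1,\ell(\lambda)]$ at each $u_i$ and in $[-\ell(\mu),\lambda_1]$ at each $w_j$, so (F1) applies. In particular $\sD_0$ is a simple $H$-module. So exactly one composition factor starts in degree $0$, and it is $\sL(\lambda,\mu)$.

Consider a factor starting in degree $j\geq1$. Let $\tilde\lambda\in\mathbf Z^{m+1}$ and $\tilde\mu\in\mathbf Z^m$ be the highest weights of its lowest piece, relative to $\sQ$ and $\sE^*$. The highest weight of a constituent of a tensor product of two irreducible characters is the highest weight of either one plus a weight of the other. So \eqref{char} shows that:
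\begin{itemize}
\item $\tilde\lambda_i\leq\lambda_i$ and $\tilde\mu_i\leq\mu_i$ for all $i$, and $\sum\tilde\lambda_i=|\lambda|-j$;
\item $\tilde\lambda$ has at most $\mu_1$ negative entries, and $\tilde\mu$ has at most $\lambda_1$.
\end{itemize}
It remains to see that there are no negative entries at all.

Suppose that $x:=-\tilde\mu_m>0$. The lowest piece contains a vector as in Lemma \ref{odd} with this $x$, and with $0\leq y_i\leq\lambda_1$ for $i>\mu_1$. We have $x\leq\ell(\lambda)$. Put $l:=\ell(\lambda)+1-x$. As the pair is small, $\mu_1+l\leq m+1$, and we may apply the lemma to the sequence $\mu_1+1,\ldots,\mu_1+l$. The integers to be checked lie in $[1,\ell(\lambda)+\lambda_1]$. We obtain the weight $\ell(\lambda)+1$ at $u_1$, a contradiction. Exchanging $(\sE,\sQ,\lambda)$ with $(\sT,\sE^*,\mu)$ shows in the same way that $\tilde\lambda_{m+1}\geq0$.
\end{proof}

We can now prove the main vanishing result.

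\begin{proposition}\label{large}
Let $u>v\geq1$ be integers with $uv\geq m-1$. Then $(u-1)\s+v\s'+me_1$ is admissible.
\end{proposition}

\begin{proof}
Integers larger than an admissible one are admissible. So we may lower $u$ and assume that $\alpha:=u-v$ satisfies $1\leq\alpha\leq m$.

Call a module $M$ \emph{$t$-good} if
\[
\Phi\big(M\otimes\sC^{\otimes i}\otimes\sC'^{\otimes i'}\big)\otimes N(t)[2]
\]
is negligible for all $i,i'\geq0$ and all globally generated line bundles $N$. By Lemmas \ref{negl} and \ref{phi}, the $t$-good modules are stable under extensions, direct summands, $\langle1\rangle$, and tensor product with $\sC$ or $\sC'$. They are $t'$-good for $t'\geq t$. They include all modules that vanish in degrees $\leq m-2$.

The trivial module $k$ is $me_1$-good. Indeed, the term of degree $h$ of $C^{\otimes i}\otimes C'^{\otimes i'}$ is a sum of bundles $\Oc(t)$ with $t\geq-he_1$, and Lemma \ref{negl} applies.

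\smallskip
\emph{Step 1: if $(\lambda,\mu)$ is small, then $\sL(\lambda,\mu)$ is $me_1$-good.}
We use induction on $|\lambda|$. The module $\sD$ of Lemma \ref{factors} (b) is $me_1$-good by (F2). Choose submodules $\sD''\subset\sD'\subset\sD$ with $\sD'/\sD''=\sL(\lambda,\mu)$, and write $\Psi(M):=\Phi(M\otimes\sC^{\otimes i}\otimes\sC'^{\otimes i'})\otimes N(me_1)$.

By induction, all composition factors of $\sD''$ and of $\sD/\sD'$ are $me_1$-good modules shifted by some $j\geq1$. Hence $\Psi(\sD'')[1]$ and $\Psi(\sD/\sD')[1]$ are negligible. The exact triangles
\[
\Psi(\sD/\sD')[1]\to\Psi(\sD')[2]\to\Psi(\sD)[2],\qquad
\Psi(\sD')[2]\to\Psi(\sL(\lambda,\mu))[2]\to\Psi(\sD'')[3]
\]
then show that $\Psi(\sL(\lambda,\mu))[2]$ is negligible.

\smallskip
\emph{Step 2: $\sK_\alpha$ is $t_1$-good for $t_1:=(v-1)(\s+\s')+me_1$.}
Consider the factors in Lemma \ref{factors} (a). Those with $x\leq v-1$ are $t_1$-good by Step 1, since $\widetilde\Ber=\Oc(\s+\s')$. Those with $x\geq v$ start in degree $x(x+\alpha)\geq uv\geq m-1$, so they are $t_1$-good too.

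\smallskip
\emph{Step 3: let $Z$ be a representation of $H$ which is a direct summand of the piece of degree $j$ of some $M=\sC^{\otimes i}\otimes\sC'^{\otimes i'}$. Then $\widetilde Z\otimes L^\alpha\otimes N(t_1)[j+2]$ is negligible for every globally generated line bundle $N$.}

The $\Lambda$-module $\Lambda\otimes M$ is free on the $H$-stable graded subspace $1\otimes M$. So $\sK_\alpha\otimes Z\langle j\rangle$ is a direct summand of the module $\sK_\alpha\otimes M$, and is $t_1$-good.

For $a\leq m$, the representation $\Gamma^a(\sE\otimes\sT)$ is a direct summand of $(\sE\otimes\sT)^{\otimes a}$, which is the piece of degree $2a$ of $(\sC\otimes\sC')^{\otimes a}$. By the same argument,
\[
\sK_\alpha\otimes\Gamma^a(\sE\otimes\sT)\otimes Z\langle j+2a\rangle
\]
is $t_1$-good.

Now tensor the minimal free resolution of $k$ over $\Lambda$, whose $a$-th term is $\Lambda\otimes\Gamma^a(\sE\otimes\sT)\langle a\rangle$, with $(\det\sQ)^\alpha\otimes Z\langle j\rangle$. Apply $\Phi$, which kills the terms with $a>m$. We find that $\Phi((\det\sQ)^\alpha\otimes Z\langle j\rangle)\sim L^\alpha\otimes\widetilde Z[j]$ is built from the complexes
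\[
\Phi\big(\sK_\alpha\otimes\Gamma^a(\sE\otimes\sT)\otimes Z\langle j+a\rangle\big)[a]\ \sim\ \Phi\big(\sK_\alpha\otimes\Gamma^a(\sE\otimes\sT)\otimes Z\langle j+2a\rangle\big)
\]
with $0\leq a\leq m$. This proves the claim.

\smallskip
\emph{Step 4: conclusion.}
Let $\kappa\geq1$. Apply Step 3 with
\[
Z=\sE^{\otimes(\kappa-1)}\otimes(\sE^*)^{\otimes(m-1)},\qquad j=\kappa-1,\qquad N=\big(L^{-1}(\s)\big)^{\otimes(\alpha-1)}.
\]
By \eqref{det}, $E(\s+\s')=\bigwedge^{m-1}E^*\otimes L$, and this is a direct summand of $(E^*)^{\otimes(m-1)}\otimes L$. Therefore $E^{\otimes\kappa}(c)[\kappa+1]$ is negligible for
\[
c=t_1+(\alpha-1)\s+\s+\s'=(u-1)\s+v\s'+me_1 .
\]
Finally, since $E$ has rank $m<p$, the complex $W(j_1,\ldots,j_l)$ is a direct summand of $E^{\otimes\kappa}[\kappa+l]$, where $\kappa=j_1+\cdots+j_l$.
\end{proof}

\section{Castelnuovo--Mumford regularity}

We return to an arbitrary field and to the notations of the introduction.

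\begin{theorem}\label{main}
Assume that $m=\dim\Sc\geq1$, that $\Zc$ is smooth at all but finitely many points of $\Sc$, and that no other irreducible component of $\Zc$ meets $\Sc$. Then
\begin{itemize}
\item[\rm(i)] $\reg(R/J)\leq\big(\lfloor \frac m2\rfloor+1\big)\s+\lceil \frac m2\rceil(d_{r+1}-1)$,
\item[\rm(ii)] $\reg(R/J)\leq\big(\lfloor \frac{m+1}3\rfloor+1\big)\s+m(d_1-1)$.
\end{itemize}
If moreover $\operatorname{char}k=0$ or $\operatorname{char}k>2m+2$, then
\begin{itemize}
\item[\rm(iii)] $\reg(R/J)\leq u\s+v\s'+m(d_1-1)$ for all integers $u>v\geq1$ with $uv\geq m-1$.
\end{itemize}
\end{theorem}

\begin{proof}
The admissible integers of Propositions \ref{allchar} and \ref{large} are at least $me_{r+1}\geq\s'$. So in the situation $(*)$ the theorem follows from Proposition \ref{frob}. We now reduce to that situation.

We may assume that $k$ is algebraically closed. Let $U$ be the set of points of $\Sc$ at which $\Zc$ is smooth. There $\Zc$ and $\Sc$ coincide as schemes. Let $f_1,\ldots,f_s$ be the given generators of $I$. If $s<n$, add zero forms of degree one.

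If $s>n$, choose successively $g_i=f_i+\sum_{j>i}a_{ij}f_j$ for $i=1,\ldots,n$, with $a_{ij}$ a general form of degree $d_i-d_j$. Then $I=(g_1,\ldots,g_i,f_{i+1},\ldots,f_s)$ for each $i$. We claim that:
\begin{itemize}
\item $V(g_1,\ldots,g_i)\setminus\Zc$ has dimension at most $n-i$;
\item for $c<r$, the locus $Y_{i,c}\subset U$ where $g_1,\ldots,g_i$ span a subspace of dimension $\leq c$ of the conormal space has codimension at least $i-c$ in $U$.
\end{itemize}
Both follow by induction on $i$. At a point of $V(g_1,\ldots,g_i)\setminus\Zc$ some $f_j$ with $j>i$ is nonzero, hence so is a general $g_{i+1}$. At a general point of a component of $Y_{i,c}$ of codimension exactly $i-c$, the span has dimension $c<r$. So some $f_j$ with $j>i$ lies outside it, hence so does a general $g_{i+1}$.

Taking $i=n$ and $c=r-1$, we see that $g_1,\ldots,g_n$ generate the ideal sheaf of $\Zc$ along $U$. Their zero set is the union of $\Zc$ and finitely many points. We replace $I$ by $(g_1,\ldots,g_n)$ and keep $J$. In positive characteristic we are now in the situation $(*)$.

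In characteristic zero, spread $I$, $J$, $\Sigma$ and a minimal free resolution of $R/J$ over a finitely generated $\mathbf Z$-subalgebra of $k$. At a general closed point of its spectrum the residue characteristic exceeds $2m+2$, the geometric fibre satisfies $(*)$, and the graded Betti numbers of $R/J$ are unchanged.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{main} {\rm(iii)}, if $I$ is generated in degrees at most $d$, then
\[
\reg(R/J)\leq2\Big(\frac{mr}{\sqrt{\min\{m,r\}}}+n\Big)(d-1)\leq\big(n^{3/2}+2n\big)(d-1).
\]
\end{corollary}

\begin{proof}
Let $a:=\min\{m,r\}$, and take $v:=\lceil\sqrt a\,\rceil$ and $u:=\lceil m/\sqrt a\,\rceil+1$. We have $\s\leq r(d-1)$ and $\s'\leq m(d-1)$, and
\[
ur+(v+1)m\leq\frac{mr}{\sqrt a}+m\sqrt a+2n\leq\frac{2mr}{\sqrt a}+2n .
\]
Finally $2mr/\sqrt a=2(n-a)\sqrt a\leq n^{3/2}$.
\end{proof}

\begin{remark}
The introduction of [C] raises the possibility of removing condition (2). The complete intersections studied by Chardin and D'Cruz [CD] show that without it there is no bound linear in the degrees. Let
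\[
I=(x^at-y^az,\ z^{b+1}-xt^b)\subset k[x,y,z,t].
\]
Where $xz\neq0$, the scheme $\Zc$ is smooth and agrees with the curve $\Sc$ parametrized by $(1:w:w^{ab}:w^{ab+a})$. So (1) holds for this component. The line $z=t=0$ meets $\Sc$ in a scheme of length $ab$. Hence $\reg(R/J)\geq ab-1$, whereas $\s=a+b$.
\end{remark}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[A] D. Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles} (with an appendix by D. Keeler), Duke Math. J. \textbf{121} (2004), 231--267.

[ABW] K. Akin, D. Buchsbaum, J. Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

[AW] K. Akin, J. Weyman, \emph{Minimal free resolutions of determinantal ideals and irreducible representations of the Lie superalgebra $\mathfrak{gl}(m|n)$}, J. Algebra \textbf{197} (1997), 559--583.

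[BEL] A. Bertram, L. Ein, R. Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. \textbf{4} (1991), 587--602.

[BK] J. Brundan, J. Kujawa, \emph{A new proof of the Mullineux conjecture}, J. Algebraic Combin. \textbf{18} (2003), 13--39.

[BR] A. Berele, A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

[C] M. Chardin, \emph{Cohomology of projective schemes: From annihilators to vanishing}, arXiv:math/0209338.

[CD] M. Chardin, C. D'Cruz, \emph{Castelnuovo--Mumford regularity: Examples of curves and surfaces}, arXiv:math/0210270.

[CP] M. Chardin, P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

[CU] M. Chardin, B. Ulrich, \emph{Liaison and Castelnuovo--Mumford regularity}, Amer. J. Math. \textbf{124} (2002), 1103--1124.

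[dFE] T. de Fernex, L. Ein, \emph{A vanishing theorem for log canonical pairs}, arXiv:0805.3863.

[DLS] S. Doty, A. Lauve, G. H. Seelinger, \emph{Canonical idempotents of multiplicity-free families of algebras}, Enseign. Math. \textbf{64} (2018), 23--63.

[F] A. L. Fall, \emph{Bornes pour la r\'egularit\'e de Castelnuovo--Mumford des sch\'emas non lisses}, arXiv:0802.1112.

[J] J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

[L] A. Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. \textbf{30} (1978), 202--237.

[M] G. E. Murphy, \emph{A new construction of Young's seminormal representation of the symmetric groups}, J. Algebra \textbf{69} (1981), 287--297.

[RW] C. Raicu, J. Weyman, \emph{Syzygies of determinantal thickenings and representations of the general linear Lie superalgebra}, arXiv:1808.05649.

[S] S. V Sam, \emph{Derived supersymmetries of determinantal varieties}, arXiv:1207.3309.

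\endgroup
\end{document}
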